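\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\round}{round}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bX}{\mathbf{X}}

\title{Approximation Schemes for Spanning Tree Interdiction\\ in Planar and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give polynomial time approximation schemes for minimum spanning tree interdiction in planar
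graphs, and in every class of graphs that excludes a fixed minor. Each edge has a weight and a
removal cost, and edges are removed to make the minimum spanning tree heavier. The schemes cover
three objectives: minimizing the cost of a prescribed increase, maximizing the increase under a
budget, and maximizing the final tree weight under a budget. Weights and costs are arbitrary, and
the prescribed increase or budget is respected exactly. Even in planar graphs, the published
guarantees were $O(\log n)$ for the first two objectives and $2+\eps$ for the third. In general
graphs, the Small Set Expansion Hypothesis rules out any factor below $2$.

The schemes rest on a reduction that is valid in all graphs. Viewing weights as times, we enumerate
the removed edges that matter for a long time, and relax the rest of the problem into independent
short time windows. The excluded minor is needed only to round this relaxation. For general graphs,
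we show that the cheapest way to achieve any fixed integer increase can be found in polynomial
time. We also show that the most vital edges problem is $W[1]$-hard in the number of removed edges,
already for weights in $\{0,1,2\}$. This answers a question of Guo and Shrestha.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement and results.}
An instance of spanning tree interdiction is a connected undirected graph in which every edge has a
weight and a removal cost. The \emph{profit} of a set of edges is the amount by which its removal
increases the weight of a minimum spanning tree. The \emph{budget problem} asks for the cheapest set
of profit at least a given $\Delta$. The \emph{profit problem} asks for the most profitable set of
cost at most a given $B$. The \emph{total weight problem} has the same constraint as the profit
problem, but measures a solution by the weight of the final tree.

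Our main result is that for every fixed graph $H$, all three problems have deterministic polynomial
time approximation schemes on $H$-minor-free graphs (Theorems~\ref{thm:budget}
and~\ref{thm:profit}, and Corollary~\ref{cor:total}). Weights and costs are arbitrary integers given
in binary, and no constraint is relaxed. To our knowledge, the best published guarantees for planar
graphs were those for general graphs: $O(\log n)$ for the budget and profit problems~\cite{ORS25},
and $2+\eps$ for the total weight problem~\cite{LWWY26}. Assuming the Small Set Expansion Hypothesis
and $P\ne NP$, none of the three problems can be approximated within a constant below $2$ in general
graphs~\cite{Man18,AACR22,LWWY26}. Under these assumptions, then, a minor-closed class admits an
approximation scheme if and only if it is not the class of all graphs. Exact solution is NP-hard
even on a path of doubled edges, where the problems contain knapsack.

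We also prove two results on exact solution in general graphs. For integer weights, the budget
problem is solvable in polynomial time for every fixed $\Delta$ (Theorem~\ref{thm:exact}). On the
other hand, with unit costs and weights in $\{0,1,2\}$, interdiction is $W[1]$-hard when
parametrized by $B$ and $\Delta$ together (Theorem~\ref{thm:hard}).

\paragraph{Motivation.}
Interdiction measures how much damage a network can suffer from a limited attack. The networks of
interest, such as roads, pipelines and power lines, are often planar or close to planar. This has
led to specialized planar algorithms for interdicting flows~\cite{Phi93} and matchings~\cite{PS16}.
For spanning trees it is natural to ask whether planarity removes the barrier at factor $2$. The
budget and profit objectives are the demanding forms of this question. The increase may be tiny
compared with the weight of the tree, and it may be collected from many unrelated ranges of weights.

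\paragraph{Related work.}
The problem goes back to Lin and Chern~\cite{LC93}. For the total weight objective, Frederickson and
Solis-Oba~\cite{FS99} gave a logarithmic approximation. Zenklusen~\cite{Zen15} obtained a factor of
$14$, Linhares and Swamy~\cite{LS17} a factor of $4$, and Luo, Wang, Wang and Yu~\cite{LWWY26} a
factor of $2+\eps$. Ostrovsky, Rabani and Siman Tov~\cite{ORS25} pointed out that such guarantees say
nothing about a small increase. They gave $O(\log n)$-approximations for the budget and profit
problems by greedily removing partial cuts, and an exact algorithm for increasing the tree weight by
any positive amount. Their paper is our starting point.

The constant factor algorithms share a framework, which we also use. The tree weight is an integral,
over thresholds $t$, of the number of components formed by the edges of weight at most $t$. It is
therefore super-modular in the removed set, and the Lagrangian relaxation can be solved exactly. One
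must then extract an affordable part of an unaffordable solution. Linhares and Swamy do this using
the laminar family of components over all thresholds. Luo et al.\ first enumerate cuts at the highest
relevant thresholds, branching only when no cheap cut will do, and then round. The extraction step
may pay for an edge once on each of its sides, and so loses a factor of $2$.

Minimum $k$-cut is the special case of the budget problem with $\Delta=k-1$, in which the given edges
have weight $0$ and are doubled by prohibitively expensive edges of weight $1$. It is polynomial for
fixed $k$~\cite{GH94}. Bateni, Farhadi and Hajiaghayi~\cite{BFH19} gave an approximation scheme for it
in minor-free graphs, by showing that splits into boundedly many parts are nearly as efficient as an
optimal solution. Our budget scheme extends their theorem from one threshold to arbitrarily many.

With unit costs, interdiction is called the most vital edges problem, and the known exact algorithms
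have $B$ in the exponent~\cite{BTV12}. Guo and Shrestha~\cite{GS14} used the $k$-cut algorithm
of~\cite{KT11} to show that it is fixed-parameter tractable in $B$ for weights in $\{0,1\}$, and
left general weights open. (The account of their result in~\cite{ORS25} omits the restriction on the
weights.) Theorem~\ref{thm:hard} shows that a third weight already destroys tractability. It also
rules out a parametrized approximation scheme, which $k$-cut does have~\cite{LSS20}.

\paragraph{Our techniques.}
We think of an edge as arriving at the time given by its weight. A removed edge is \emph{alive} from
its arrival until the remaining edges connect its endpoints. Suppose that all edges of an optimal
solution have short lives. We then cut the time axis into windows, using the shifting idea
of~\cite{Bak94}, and let each window buy its own edges. Few edges are bought twice. Within a window
of length $L$, each component of the laminar family accounts for profit at most $L$ by itself. In a
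minor-free graph, this lets us break any solution into \emph{disjoint} sets of value $O(L)$ each,
while losing only an $\eps$ fraction of the profit. Disjointness is what removes the factor of $2$.

The edges with long lives must be found by other means. The cuts that contain them need not be near
minimum, and there can be exponentially many such cuts. We restrict each cut to a component formed at
a somewhat earlier time, and show that the restrictions have bounded VC dimension. They can therefore
be enumerated. For the budget problem, the additive rounding loss must also be recovered, however
small it is. We show that at some time scale the long-lived edges can be enumerated, while at half
that scale a few cheap cuts outside the optimum supply the missing profit.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:exact} develops the enumeration and uses
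it to solve the budget problem for fixed $\Delta$. Section~\ref{sec:relax} defines the relaxation and
rounds it. The approximation schemes appear in Sections~\ref{sec:budget} and~\ref{sec:profit}, and
the hardness result in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a graph with $n\ge2$ nodes and $m$ edges, possibly parallel. Each edge has an integer
weight $w(e)\ge0$ and an integer cost $c(e)\ge1$. Let $w_{\max}$ be the largest weight and $N$ the
length of the input. We write $G\sm F$ for $(V,E\sm F)$, and $\delta_G(S)$ for the set of edges with
exactly one endpoint in $S$. Components are identified with their node sets. The input graph is
connected, and $\MST(G\sm F)=\infty$ if $F$ disconnects it. The following definitions apply also to
disconnected graphs.

For a real \emph{time} $t\ge0$, let $G_t$ be the graph on $V$ with the edges of weight at most $t$.
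Let $x_t(F)$ be the number of components of $G_t\sm F$ minus the number of components of $G_t$. For a
bounded interval $I$, put
\[
p_{G,I}(F)=\int_I x_t(F)\,dt,\qquad\qquad p_G(F)=\int_0^\infty x_t(F)\,dt .
\]
We drop the subscript $G$ from $p_{G,I}$ when the graph is clear. An edge $e\in F$ is \emph{alive} at
time $t$ if $w(e)\le t$ and its endpoints lie in different components of $G_t\sm F$. Let $F(t)$ be the
set of edges of $F$ that are alive at time $t$.

The next three lemmas are elementary, and are proved in Appendix~\ref{app}. The first is standard
(see~\cite{Zen15,LS17}), and the second extends the bound of~\cite{ORS25} on the profit of a partial
cut.

\begin{lemma}\label{lm:basic}
If $G$ is connected, then $p_G(F)=\MST(G\sm F)-\MST(G)$. For disjoint $A,F\subseteq E$, we have
$p_G(A\cup F)=p_G(A)+p_{G\sm A}(F)$. The functions $x_t$ and $p_I$ are non-decreasing and
super-modular, and they vanish at $\emptyset$. In particular, they are super-additive on disjoint sets.
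\end{lemma}

\begin{lemma}\label{lm:gain}
Let $F\subseteq F'$ and $s\le s'$. Suppose that a node set $K$ lies in one component of $G_s\sm F$ and
meets more than $j$ components of $G_{s'}\sm F'$. Then $x_t(F')\ge x_t(F)+j$ for all $t\in[s,s']$.
\end{lemma}

\begin{lemma}\label{lm:alive}
We have $x_t(F(t))=x_t(F)$. An edge $e\in F(t)$ is alive at all times in $[w(e),t]$.
\end{lemma}

Given a \emph{scale} $\ell>0$, call an edge $e\in F$ \emph{$\ell$-long} if it is alive at time
$w(e)+2\ell$. An \emph{$\ell$-anchor} of $F$ is a set of edges that contains all the $\ell$-long edges
of $F$.

We use one fact about excluded minors. It is the algorithmic form of a theorem of DeVos et
al.~\cite{DDO04}, and for planar graphs it follows from Baker's layering~\cite{Bak94}.

\begin{theorem}[Demaine, Hajiaghayi and Kawarabayashi~\cite{DHK05}]\label{thm:dhk}
For every fixed graph $H$ there is an integer $c_H\ge1$ with the following property. For every
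$k\ge1$, the nodes of an $H$-minor-free graph can be partitioned in polynomial time into $k+1$ sets,
any $k$ of which induce a graph of treewidth at most $c_Hk$.
\end{theorem}

\section{An Algorithm for \boldmath$\Delta$-Increase}\label{sec:exact}

In this section $G$ is an arbitrary connected graph. We prove the following theorem, whose branching
step is reused in both approximation schemes. The case $\Delta=1$ is solved in~\cite{ORS25}, and the
case of weights in $\{0,1\}$ corresponds to $k$-cut for fixed $k$.

\begin{theorem}\label{thm:exact}
For an integer $\Delta\ge1$, the budget problem can be solved exactly in time
$N^{O(\Delta^2\log(2\Delta))}$.
\end{theorem}

\paragraph{Traces of cuts.}
Let $J$ be a graph on $V$ with edge costs, let $K\subseteq V$, and let $b>0$. A \emph{$b$-trace} on $K$
is a set of the form $S\cap K$, where $S\subseteq V$ and $c(\delta_J(S))\le b$. An edge set $C$
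\emph{splits $K$ into $j$ parts} if $K$ meets exactly $j$ components of $J\sm C$. For $K=V$, bounds
like the next one are known from contraction and tree packing~\cite{KS96,CQX20,LWWY26}. Our proof uses
binary labels, as in the isolating cuts lemma of~\cite{LP20}.

\begin{lemma}\label{lm:traces}
The $b$-traces on $K$ can be listed with polynomial delay. Let $\alpha\ge1$, let $k\ge1$ be an integer,
and suppose that no edge set of cost at most $b/\alpha$ splits $K$ into more than $k$ parts. Then the
number of $b$-traces is $n^{O(\alpha k\log(2\alpha k))}$.
\end{lemma}

\begin{proof}
To list the traces, decide for the nodes of $K$ one at a time whether they belong to the trace. One
minimum cut computation tests whether a partial decision extends to a $b$-trace, so the search never
enters a dead end.

Let $s$ be the least positive integer with $2^s\ge2s\alpha k$. Then $k<2^s=O(\alpha k\log(2\alpha k))$.
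Suppose that the traces shatter a set $T\subseteq K$ of size $2^s$, that is, every subset of $T$ is the
intersection of $T$ with a trace. Label the nodes of $T$ by the distinct vectors in $\{0,1\}^s$. For each
$j\le s$, choose $S_j\subseteq V$ with $c(\delta_J(S_j))\le b$ that contains exactly those nodes of $T$
whose $j$-th bit is $1$. For $z\in\{0,1\}^s$, let $X_z$ consist of the nodes whose vector of memberships
in $S_1,\dots,S_s$ is $z$. These sets partition $V$, and each contains one node of $T$.

An edge that leaves some $X_z$ lies in some $\delta_J(S_j)$, and it leaves exactly two of the sets
$X_z$. Thus $\sum_z c(\delta_J(X_z))\le2sb$. The $k$ cheapest of these $2^s$ cuts have total cost at most
$2sbk/2^s\le b/\alpha$. Their union splits $K$ into more than $k$ parts, a contradiction. Hence no set of
size $2^s$ is shattered, and by the Sauer--Shelah lemma~\cite{Sau72} there are at most
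$\sum_{i<2^s}\binom ni\le n^{2^s}$ traces.
\end{proof}

When an algorithm lists traces \emph{with parameters $(\alpha,k)$}, it stops upon reaching this bound.
The list is then always short, and it is complete whenever the hypothesis of the lemma holds.

\paragraph{Extensions.}
Fix a scale $\ell$, a set $A\subseteq E$, and an edge $e\notin A$. Put
\begin{equation}\label{eq:KJ}
K=\text{the component of }G_{w(e)+\ell}\sm A\text{ that contains }e,\qquad J=G_{w(e)+2\ell}\sm A .
\end{equation}
Let $Z$ be a $b$-trace on $K$ in $J$ that contains exactly one endpoint of $e$. The set $Y$ of edges of
$G_{w(e)+\ell}\sm A$ that leave $Z$ is called a \emph{$b$-extension} of $A$ at $e$.

\begin{lemma}\label{lm:ext}
Every $b$-extension $Y$ of $A$ at $e$ has cost at most $b$, and it separates the endpoints of $e$ in
$G_{w(e)+\ell}\sm A$. Consequently, $p_G(A\cup Y)\ge p_G(A)+\ell$. If $c(F\sm A)\le b$ and $e\in F\sm A$
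is an $\ell$-long edge of $F$, then some $b$-extension of $A$ at $e$ is contained in $F\sm A$.
\end{lemma}

\begin{proof}
Write $Z=S\cap K$ with $c(\delta_J(S))\le b$. The edges of $Y$ have both endpoints in $K$, so
$Y\subseteq\delta_J(S)$. The separation holds by definition, and the profit bound follows from
Lemma~\ref{lm:gain} applied to the endpoints of $e$. For the last assertion, let $S$ be the component of
$G_{w(e)+2\ell}\sm F$ that contains one endpoint of $e$. It misses the other endpoint, and
$\delta_J(S)\subseteq F\sm A$. The trace $S\cap K$ gives the required extension.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:exact}}
Take $\ell=1/4$ and explore a search tree of depth $\Delta$ with root $A=\emptyset$. The children of $A$
are the sets $A\cup Y$, where $Y$ is a $b$-extension at an edge $e\notin A$, and $b$ is a power of two
between $1$ and $2c(E)$. Traces are listed with parameters $(2,\Delta)$. Return the cheapest set found
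that has profit at least $\Delta$. The running time is as stated.

Let $F^*$ be optimal, and consider a node $A\subseteq F^*$ with $p_G(A)<\Delta$. By Lemma~\ref{lm:alive},
some $e\in F^*\sm A$ is alive at time $w(e)$. The graph $G_t$ is constant on $[w(e),w(e)+1)$, so $e$ is
$\ell$-long. Choose $b$ with $b/2<c(F^*\sm A)\le b$. If a set $C$ of cost at most $b/2$ split $K$ into more
than $\Delta$ parts, then $x_t(A\cup C)\ge\Delta$ throughout $[w(e),w(e)+1)$. Then $A\cup C$ would be a
solution cheaper than $F^*$. So the list of traces is complete, and by Lemma~\ref{lm:ext}, $A$ has a child
contained in $F^*$ with strictly larger profit. Finite profits are integers. Within $\Delta$ steps we
therefore reach a subset of $F^*$ of profit at least $\Delta$.
\end{proofof}

\section{Relaxing the Optimum into Windows}\label{sec:relax}

From here through Section~\ref{sec:profit}, fix $H$ and $\eps\le1/10$ such that $1/\eps$ is a positive
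integer, and put
\[
M=c_H\cdot(6/\eps)^3 .
\]

Let $\cI$ be a finite family of disjoint bounded time intervals, called \emph{windows}. A \emph{plan} in a
graph $G$ is a tuple $\bX=(X_I)_{I\in\cI}$ of edge sets. Its cost and its \emph{gain} are
\[
c(\bX)=\sum_{I\in\cI}c(X_I),\qquad\qquad g(\bX)=\sum_{I\in\cI}p_{G,I}(X_I).
\]
Thus a plan pays for an edge once in each window that uses it. The union of its sets has cost at most
$c(\bX)$ and profit at least $g(\bX)$.

For a scale $\ell$ and an offset $i\in\{0,\dots,1/\eps-1\}$, cut $[0,\infty)$ into intervals, closed on the
left and open on the right, at the points $2\ell(i+j/\eps)$, $j\in\mathbb{Z}$. Let $\cI(\ell,i)$ consist of
those intervals that meet $[w(e),w(e)+2\ell)$ for some edge $e$ of the input graph. There are at most $2m$
of them, each of length at most $2\ell/\eps$.

We prove two theorems. The first holds in all graphs, and says that plans lose little once an anchor has
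been removed. The second says that plans can be rounded when a minor is excluded.

\begin{theorem}\label{thm:relax}
Let $A$ be an $\ell$-anchor of $F$. For some offset $i$, there is a plan $\bX$ in $G\sm A$ with windows
$\cI(\ell,i)$ such that $c(\bX)\le(1+\eps)\,c(F\sm A)$ and
\[
p_G(A)+g(\bX)\ \ge\ \int_0^\infty x_t(A\cup F(t))\,dt\ \ge\ p_G(F).
\]
\end{theorem}

\begin{theorem}\label{thm:round}
Let $G$ be $H$-minor-free, let $\cI$ be a family of windows of length at most $L$, and let $y\ge0$. In
polynomial time, one can compute a set $F=\round(G,\cI,y)$ with $c(F)\le y$ such that
\[
p_G(F)\ge\theta\, g(\bX)-ML
\]
for every plan $\bX$ and every $\theta\in[0,1]$ that satisfy $\theta\, c(\bX)\le(1-\eps)y$.
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:relax}}
By Lemma~\ref{lm:alive}, an edge $e\in F\sm A$ is alive only at times in $[w(e),w(e)+2\ell)$. Put $e$ in
$X_I$ for each window $I$ that meets this interval. The interval contains exactly one multiple of $2\ell$.
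Hence it meets two windows for at most one of the $1/\eps$ offsets, and one window for all other offsets.
Averaging gives an offset with $c(\bX)\le(1+\eps)c(F\sm A)$.

Let $X_t=X_I$ if $t$ lies in a window $I$, and $X_t=\emptyset$ otherwise. Then
$p_G(A)+g(\bX)=\int_0^\infty x_t(A\cup X_t)\,dt$, and $F(t)\subseteq A\cup X_t$ for all $t$. Both
inequalities follow from monotonicity and Lemma~\ref{lm:alive}.
\end{proofof}

The main step toward Theorem~\ref{thm:round} is to break a solution for one window into small disjoint
parts.

\begin{lemma}\label{lm:split}
Let $G$ be $H$-minor-free, let $I$ be an interval of length at most $L$, and let $D\subseteq E$. In
polynomial time, one can compute pairwise disjoint sets $D_1,\dots,D_s\subseteq D$ such that
\[
\sum_{i=1}^s\min\{p_I(D_i),\,ML\}\ \ge\ (1-\eps)\,p_I(D).
\]
\end{lemma}

\paragraph{Pieces and their mass.}
For $t\in I$, a \emph{$t$-piece} is a component of $G_t\sm D$ that is not a component of $G_t$. A
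\emph{piece} is a node set that is a $t$-piece for some $t\in I$. Components only merge as time passes, so
the pieces form a laminar family. Each piece induces a connected subgraph of $G$. Define the \emph{mass} of
a node set $X$ by
\[
\mu(X)=\int_I \bigl(\text{number of $t$-pieces contained in }X\bigr)\,dt .
\]
The masses of disjoint sets add up to at most $\mu(V)$. A component of $G_t$ that breaks into $r\ge2$ pieces
contributes $r-1\ge r/2$ to $x_t(D)$, so
\begin{equation}\label{eq:mass}
\mu(V)\le2p_I(D).
\end{equation}

\paragraph{The graph of light pieces.}
Put $h=6/\eps$, so that $M=c_Hh^3$. A piece is \emph{heavy} if its mass exceeds $hL$, and \emph{light}
otherwise. The inclusion-maximal light pieces are pairwise disjoint. Let $Q$ be the graph whose nodes are
these pieces, where two are adjacent if an edge of $G$ joins them. Then $Q$ is a minor of $G$, so it is
$H$-minor-free. The mass of a set of nodes of $Q$ means the sum of their masses. The next claim is our only
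use of the excluded minor.

\begin{claim}\label{cl:sep}
In polynomial time, one can discard nodes of $Q$ of mass at most $2\mu(V)/h$ so that every component of the
remaining graph has mass at most $ML$.
\end{claim}

\begin{proof}
Apply Theorem~\ref{thm:dhk} with $k=h-1$, and discard the class of least mass. This mass is at most
$\mu(V)/h$. Compute a rooted tree decomposition of the rest, with bags of at most $c_Hh$ nodes~\cite{Bod96}.
Each bag has mass at most $c_Hh\cdot hL=ML/h$.

Initially, all nodes of this decomposition's bags are \emph{active}. While the active nodes have mass greater
than $ML$, choose a deepest bag $z$ such that the active nodes in the bags of its subtree have mass greater
than $ML$. Discard the active nodes of $z$, and deactivate all nodes in the bags of its subtree. The nodes
just deactivated but not discarded have no active neighbors. Each component that they form lies in the bags
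of the subtree of one child of $z$, so its mass is at most $ML$. A round deactivates mass greater than $ML$
and discards mass at most $ML/h$. Hence all rounds together discard mass at most $\mu(V)/h$.
\end{proof}

Let $Q_1,\dots,Q_s$ be the remaining components. Say that $Q_i$ \emph{owns} a piece if the piece is contained
in a node of $Q_i$. A piece with no owner is \emph{lost}.

\begin{claim}\label{cl:lost}
The integral over $t\in I$ of the number of lost $t$-pieces is at most $\eps\, p_I(D)$.
\end{claim}

\begin{proof}
A lost piece is heavy or is contained in a discarded node of $Q$. At any time $t$, the heavy $t$-pieces are
disjoint, so there are at most $\mu(V)/(hL)$ of them. They contribute at most $\mu(V)/h$ to the integral. The
pieces inside discarded nodes contribute at most $2\mu(V)/h$, by Claim~\ref{cl:sep}. By~\eqref{eq:mass}, the
sum is at most $6p_I(D)/h=\eps\, p_I(D)$.
\end{proof}

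\begin{proofof}{Lemma~\ref{lm:split}}
Let $V_i\subseteq V$ be the union of the nodes of $Q_i$, and let $D_i$ be the set of edges of $D$ with an
endpoint in $V_i$. The sets $V_i$ are disjoint and no edge of $G$ joins two of them, so the sets $D_i$ are
disjoint.

Fix $t\in I$, and let $K$ be a component of $G_t$ that breaks into $r_K\ge2$ $t$-pieces. Suppose that $Q_i$
owns $a_{i,K}$ of them, and that $j_K$ of them are lost. A $t$-piece owned by $Q_i$ is a component of
$G_t\sm D_i$, because all edges of $G_t$ that leave it belong to $D_i$. If $a_{i,K}<r_K$, then $K$ contains at
least one further component of $G_t\sm D_i$. Therefore, summing over all such $K$,
\[
x_t(D_i)\ \ge\ u_i(t):=\sum_K\min\{a_{i,K},\,r_K-1\}.
\]
Put $v_i=\int_Iu_i(t)\,dt$. Then $v_i\le p_I(D_i)$. Also, $v_i$ is at most the mass of $Q_i$, which is at most
$ML$. Finally, for each $K$,
\[
\sum_i\min\{a_{i,K},\,r_K-1\}\ \ge\ \min\{r_K-j_K,\,r_K-1\}\ \ge\ (r_K-1)-j_K .
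\]
Sum over $K$, integrate over $I$, and apply Claim~\ref{cl:lost}. This gives $\sum_iv_i\ge(1-\eps)p_I(D)$.
\end{proofof}

\paragraph{Rounding.}
Put $b=(1-\eps)y$. We build a plan $\bF=(F_I)$ greedily, starting with empty sets. In each iteration, choose a
window $I$ and a non-empty \emph{batch} $D\subseteq E\sm F_I$ that maximize the ratio
\[
\lambda=\frac{p_I(F_I\cup D)-p_I(F_I)}{c(D)}\ \ge\ 0.
\]
This takes polynomial time, by binary search on $\lambda$ and sub-modular minimization~\cite{GLS81}. If
$c(\bF)+c(D)\le b$, add $D$ to $F_I$ and continue. Otherwise, stop. The following property of this procedure is
standard (see~\cite{Fuj80}).

\begin{claim}\label{cl:greedy}
In every iteration, $g(\bX)-\lambda c(\bX)\le g(\bF)-\lambda c(\bF)$ for all plans $\bX$.
\end{claim}

\begin{proof}
Regard plans as subsets of $\cI\times E$, so that $g$ is super-modular. By super-modularity and the choice of
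$\lambda$, applied in each window,
\begin{equation}\label{eq:up}
g(\bX)-g(\bX\cap\bF)\le g(\bX\cup\bF)-g(\bF)\le\lambda\, c(\bX\sm\bF).
\end{equation}
This proves the claim in the first iteration. In a later iteration, let $\lambda'$ be the previous ratio. Adding
the previous batch did not change $g-\lambda'c$, so by induction $\bF$ maximizes $g-\lambda'c$. It follows that
$\lambda\le\lambda'$, and that
$g(\bF)-g(\bX\cap\bF)\ge\lambda'c(\bF\sm\bX)\ge\lambda c(\bF\sm\bX)$. Subtracting this from~\eqref{eq:up} proves
the claim.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:round}}
If the procedure runs out of batches, then $\bF$ has the largest gain of any plan, and we return the union of its
sets. Otherwise, it stops at a batch $D$ in a window $I$, with $b':=b-c(\bF)<c(D)$. Let $\bX$ and $\theta$ be as in
the theorem. Apply Claim~\ref{cl:greedy} to $\bX$ and to the empty plan, and average with coefficients $\theta$ and
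$1-\theta$. This yields
\begin{equation}\label{eq:dual}
\theta g(\bX)\le g(\bF)+\lambda\bigl(\theta c(\bX)-c(\bF)\bigr)\le g(\bF)+\lambda b'.
\end{equation}

Let $G'=G\sm F_I$, so that $p_{G',I}(D)=\lambda c(D)$, and put $y'=b'/(1-\eps)$. We find $D'\subseteq D$ with
$c(D')\le y'$ and $p_{G',I}(D')\ge\lambda b'-ML$. If $c(D)\le y'$, take $D'=D$. Otherwise, apply
Lemma~\ref{lm:split} to $G'$, $I$ and $D$. Treat each $D_i$ as an item of size $c(D_i)$ and value
$\min\{p_{G',I}(D_i),ML\}$, for a knapsack of capacity $y'$. Taking a fraction $y'/c(D)$ of every item is feasible,
and has value at least $(1-\eps)\lambda y'=\lambda b'$. An optimal fractional solution has at most one fractional
item, and dropping it loses at most $ML$. Let $D'$ be the union of the items that remain. By super-additivity, it
has the required profit.

Add $D'$ to $F_I$, and return the union of the sets of the plan. Its cost is at most $c(\bF)+y'\le y$, where $\bF$
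is the plan before this addition. Its profit is at least $g(\bF)+\lambda b'-ML$, and~\eqref{eq:dual} completes the
proof.
\end{proofof}

\section{Budget Approximation}\label{sec:budget}

We may assume that $\Delta>0$. The algorithm guesses the optimal cost $B$ up to a factor of $1+\eps$. It then
searches for a set that is an anchor of the optimum and also carries enough spare profit to pay for the loss in
Theorem~\ref{thm:round}. Put
\[
q=4M/\eps,\qquad\qquad\beta=\eps/q .
\]

\paragraph{The search tree.}
Fix $B$ and a scale $\ell$. Given $A\subseteq E$, call an edge $e\notin A$ \emph{weak} if its endpoints can be
separated in $G_{w(e)+\ell}\sm A$ at cost at most $\beta B$. The root of the tree is $A=\emptyset$. If there is a
weak edge, let $e$ be the first one in a fixed order. Then $A$ has two children:
\begin{itemize}
\item an \emph{edge step} leads to $A\cup\{e\}$;
\item a \emph{cut step} leads to $A\cup C$, where $C$ is a cheapest cut separating the endpoints of $e$ in
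$G_{w(e)+\ell}\sm A$.
\end{itemize}
If there is no weak edge, an \emph{extension step} leads to $A\cup Y$, for each $B$-extension $Y$ of $A$ at each
edge $e\notin A$. Along any path from the root, we allow at most $q$ cut steps and at most $1/\beta$ extension
steps. Let $\cA(B,\ell)$ be the collection of all sets that appear in the tree.

The scales used are the powers of two from $1/4$ to $\ell_{\max}$, the least power of two that is at least
$\max\{1,w_{\max}\}$. Algorithm~\ref{alg:budget} gives the whole procedure.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\Input{$G=(V,E)$, $\Delta$}
record a global minimum cut of $G$ as a candidate\;
\For{each power $B$ of $1+\eps$ in $[1,(1+\eps)c(E)]$}{
  record all members of $\cA(B,1/4)$\;
  \For{each scale $\ell<\ell_{\max}$, each $A_1\in\cA(B,\ell)$, $A_2\in\cA(B,2\ell)$, and each offset $i$}{
    $A\gets A_1\cup A_2$, \quad $y\gets\frac{1+\eps}{1-\eps}\bigl((1+2\eps)B-c(A)\bigr)$\;
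    \lIf{$y\ge0$}{record $A\cup\round(G\sm A,\ \cI(2\ell,i),\ y)$}
  }
}
\Return{the cheapest candidate of profit at least $\Delta$}\;
\caption{The Budget Scheme}\label{alg:budget}
\end{algorithm}

\begin{theorem}\label{thm:budget}
On $H$-minor-free graphs, Algorithm~\ref{alg:budget} runs in polynomial time. It returns a set of profit at least
$\Delta$ whose cost is at most $1+7\eps$ times the optimum.
\end{theorem}

Let $F^*$ be an optimal solution, and consider the guess $B$ with $c(F^*)\le B<(1+\eps)c(F^*)$. We first follow
$F^*$ down the search tree.

\begin{lemma}\label{lm:run}
For every scale $\ell$, there is a set $A(\ell)\in\cA(B,\ell)$ with $c(A(\ell)\sm F^*)\le\eps B$ that satisfies at
least one of the following.
\begin{enumerate}
\item[(i)] $A(\ell)$ is an $\ell$-anchor of $F^*$.
\item[(ii)] There is a function $\nu\ge0$ with $\int_0^\infty\nu(t)\,dt=q\ell$ such that
$x_t(F\cup A(\ell))\ge x_t(F)+\nu(t)$ for all $F\subseteq F^*$ and all $t\ge0$.
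\end{enumerate}
\end{lemma}

\begin{proof}
Start at the root. Continue as long as the current set $A$ is not an $\ell$-anchor of $F^*$ and fewer than $q$ cut
steps have been taken. If there is a weak edge, let $e$ be the first one. Take the edge step if $e\in F^*$, and the
cut step if $e\notin F^*$. If there is no weak edge, choose an $\ell$-long edge $e\in F^*\sm A$, and take an
extension $Y\subseteq F^*\sm A$ at $e$, as provided by Lemma~\ref{lm:ext}.

Such an extension separates the endpoints of $e$ in $G_{w(e)+\ell}\sm A$. Since $e$ is not weak, $c(Y)>\beta B$. The
extensions taken are disjoint subsets of $F^*$, so fewer than $1/\beta$ are ever needed, and the path stays in the
tree. Every step adds an edge, so the path ends at some set $A(\ell)$. Only cut steps add edges outside $F^*$, and
they cost at most $q\beta B=\eps B$ in total.

If (i) fails, then $q$ cut steps were taken. Suppose that the $j$-th of them added the cut $C_j$ to the set $A_j$,
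for the weak edge $e_j$. Let $F\subseteq F^*$. Then $e_j\notin F\cup A_j$, and $C_j$ separates its endpoints in
$G_{w(e_j)+\ell}\sm A_j$. By Lemma~\ref{lm:gain},
\[
x_t(F\cup A_j\cup C_j)\ge x_t(F\cup A_j)+1\qquad\text{for }t\in[w(e_j),w(e_j)+\ell].
\]
No step decreases $x_t(F\cup A)$. Hence (ii) holds, with $\nu(t)$ the number of these $q$ intervals that contain $t$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:budget}}
We exhibit a good candidate; the running time is bounded below. If $F^*$ disconnects $G$, then the global minimum
cut is optimal. So assume that it does not. Then $F^*$ has no $\ell_{\max}$-long edges, and $A(\ell_{\max})$
satisfies~(i).

Suppose that $A(1/4)$ satisfies~(i). Weights are integers, so every edge of $F^*$ that is ever alive is $1/4$-long.
By Lemma~\ref{lm:alive}, $p_G(A(1/4))\ge p_G(F^*)\ge\Delta$. This candidate costs at most $(1+\eps)B$.

Otherwise, let $\ell$ be the largest scale at which (i) fails. Then $A(\ell)$ satisfies~(ii), and $A(2\ell)$ is a
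$2\ell$-anchor of $F^*$. Their union $A$ is also a $2\ell$-anchor, and $c(A)+c(F^*\sm A)\le(1+2\eps)B$. Apply
Theorem~\ref{thm:relax} at scale $2\ell$. It gives an offset $i$ and a plan $\bX$ in $G\sm A$ with
\[
c(\bX)\le(1+\eps)\bigl((1+2\eps)B-c(A)\bigr)=(1-\eps)y .
\]
Using (ii) with $F=F^*(t)$ at each time $t$, and then Lemma~\ref{lm:alive}, we get
\[
p_G(A)+g(\bX)\ \ge\ \int_0^\infty x_t(A\cup F^*(t))\,dt\ \ge\ \int_0^\infty\bigl(x_t(F^*)+\nu(t)\bigr)\,dt\ \ge\ \Delta+q\ell .
\]
The windows have length at most $L=4\ell/\eps$, and $ML=q\ell$. By Theorem~\ref{thm:round} with $\theta=1$, the
corresponding candidate has profit at least $p_G(A)+g(\bX)-ML\ge\Delta$. Its cost is at most
\[
c(A)+y\ \le\ \frac{(1+\eps)(1+2\eps)}{1-\eps}\,B\ \le\ \frac{(1+\eps)^2(1+2\eps)}{1-\eps}\,c(F^*)\ \le\ (1+7\eps)\,c(F^*),
\]
where the last inequality uses $\eps\le1/10$.
\end{proofof}

\paragraph{Running time.}
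Consider a set $A$ with no weak edge and an edge $e\notin A$, and let $K$ and $J$ be as in~\eqref{eq:KJ}. We claim
that no set of cost at most $\beta B$ splits $K$ in $J$ into two or more parts. Such a set would separate the
endpoints of some edge $f$ of $G_{w(e)+\ell}\sm A$, because $K$ is connected in that graph. But
$G_{w(f)+\ell}\sm A$ is a subgraph of $J$, so $f$ would be weak. Lemma~\ref{lm:traces}, with $\alpha=1/\beta$ and
$k=1$, now shows that $A$ has $m\cdot n^{O(\beta^{-1}\log\beta^{-1})}$ children, and that they can be listed
efficiently.

A path from the root has at most $m$ steps. It is determined by its length, the positions of its cut steps, and the
choices made in its extension steps. The tree therefore has size $N^{O(\beta^{-2}\log\beta^{-1})}$. There are
polynomially many choices of $B$, $\ell$ and $i$. Since $1/\beta=O(c_H\eps^{-5})$, the total running time for fixed
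$H$ and $\eps$ is
\[
N^{O(\eps^{-10}\log(1/\eps))},
\]
where the constant in the exponent depends only on $H$. We do not know whether $\eps$ can be removed from the
exponent.

\section{Profit Approximation}\label{sec:profit}

Here the budget is strict, so the anchor must not contain edges outside the optimum. In exchange, we may lose a
small fraction of the profit. We choose a scale proportional to the optimal profit, and let optimality itself bound
the number of traces. Put $k=4M/\eps^2$.

For a scale $\ell$, consider the search tree of depth $k$ with root $\emptyset$, in which the children of a set $A$
with $c(A)<B$ are the sets $A\cup Y$, where $Y$ is a $(B-c(A))$-extension of $A$ at some edge. Traces are listed with
parameters $(1,k)$. Let $\cA'(\ell)$ be the collection of sets in this tree. By Lemma~\ref{lm:ext}, each of them costs
at most $B$.

\begin{algorithm}[ht]
\DontPrintSemicolon
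\SetKwInOut{Input}{Input}
\Input{$G=(V,E)$, $B$}
\lIf{a global minimum cut of $G$ costs at most $B$}{\Return{this cut}}
record $\emptyset$ as a candidate\;
\For{each power of two $\ell\in[1/k,\ n\,w_{\max}]$, each $A\in\cA'(\ell)$, and each offset $i$}{
  record $A\cup\round(G\sm A,\ \cI(\ell,i),\ B-c(A))$\;
}
\Return{the most profitable candidate}\;
\caption{The Profit Scheme}\label{alg:profit}
\end{algorithm}

\begin{theorem}\label{thm:profit}
On $H$-minor-free graphs, Algorithm~\ref{alg:profit} runs in polynomial time. It returns a set of cost at most $B$
whose profit is at least $1-3\eps$ times the optimum.
\end{theorem}

\begin{lemma}\label{lm:anchor}
Let $F^*$ be an optimal solution, with profit $P<k\ell$. Then $\cA'(\ell)$ contains an $\ell$-anchor $A$ of $F^*$ with
$A\subseteq F^*$.
\end{lemma}

\begin{proof}
Suppose that a set $A\subseteq F^*$ in the tree is not an anchor. Let $e\in F^*\sm A$ be $\ell$-long, let $K$ and $J$ be
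as in~\eqref{eq:KJ}, and put $b=B-c(A)\ge c(F^*\sm A)>0$. Suppose that a set $C$ of cost at most $b$ splits $K$ in $J$
into more than $k$ parts. By Lemma~\ref{lm:gain}, $x_t(A\cup C)\ge k$ for all $t\in[w(e)+\ell,w(e)+2\ell]$. Then $A\cup C$
is feasible and has profit at least $k\ell>P$, a contradiction. So the list of traces is complete. By
Lemma~\ref{lm:ext}, there is an extension that stays inside $F^*$ and raises the profit by at least $\ell$. Starting at
the root, this can happen fewer than $k$ times.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:profit}}
Every candidate costs at most $B$. Let $F^*$ be optimal, with profit $P$. The first two lines handle the cases
$P=\infty$ and $P=0$, so assume that $1\le P\le n\,w_{\max}$. Consider the scale with $P/k<\ell\le2P/k$, and the anchor
$A$ given by Lemma~\ref{lm:anchor}. Put $y=B-c(A)$. By Theorem~\ref{thm:relax}, for some offset there is a plan $\bX$ in
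$G\sm A$ with $c(\bX)\le(1+\eps)y$ and $p_G(A)+g(\bX)\ge P$. The windows have length at most $L=2\ell/\eps$, and
$ML\le4MP/(k\eps)=\eps P$. Apply Theorem~\ref{thm:round} with $\theta=\frac{1-\eps}{1+\eps}\ge1-2\eps$. The corresponding
candidate has profit at least
\[
p_G(A)+\theta g(\bX)-ML\ \ge\ \theta P-\eps P\ \ge\ (1-3\eps)P. \qedhere
\]
\end{proofof}

\paragraph{Running time.}
Each search tree has depth $k$ and degree $m\cdot n^{O(k\log k)}$, and there are polynomially many scales. Since
$k=O(c_H\eps^{-5})$, the bound of Section~\ref{sec:budget} applies here as well.

Adding the non-negative number $\MST(G)$ to the objective only improves the ratio. We therefore also obtain a scheme for
the objective of~\cite{FS99,Zen15,LS17,LWWY26}.

\begin{corollary}\label{cor:total}
The total weight problem has a polynomial time approximation scheme on $H$-minor-free graphs.
\end{corollary}

\section{The Most Vital Edges Problem}\label{sec:hard}

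We return to general graphs, and show that two interacting thresholds are harder than one. As in several reductions for
interdiction problems (e.g.,~\cite{Woo93}), we encode a clique as a set of many edges that touch few nodes.

\begin{theorem}\label{thm:hard}
Deciding whether the removal of at most $B$ edges can increase the weight of a minimum spanning tree by at least $\Delta$
is $W[1]$-hard with parameter $B+\Delta$, even in simple graphs with weights in $\{0,1,2\}$.
\end{theorem}

\begin{proof}
We reduce from deciding whether a simple graph $R$ has a clique of size $k\ge4$. We may assume that $R$ has minimum degree
at least $2$. Put $r=\binom k2$, $B=4r$, and $\Delta=5r-k$.

A \emph{link} of weight $\omega$ between two nodes consists of a clique on $B+1$ new nodes, all joined to both of the two
nodes, where all these edges have weight $\omega$. (A similar gadget is used in~\cite{GS14}.) A link is
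$(B+1)$-edge-connected. Thus, whichever $B$ edges are removed, its new nodes are isolated before time $\omega$, and the
whole link is connected from time $\omega$ on.

For each node $v$ of $R$, create a cycle $O_v$ of $2\deg(v)$ edges of weight $0$. Its nodes alternate between
\emph{spacers} and \emph{ports}, with one port $a_{v,f}$ for each edge $f$ incident to $v$. Add a hub node. For each edge
$f=\{u,v\}$ of $R$, join $a_{u,f}$ and $a_{v,f}$ by a link of weight $1$. Join every spacer to the hub by a link of weight
$1$, and every port to the hub by a link of weight $2$. This defines $G$. Let $E_f$ be the set of the four cycle edges
incident to the two ports of $f$. The sets $E_f$ are pairwise disjoint.

Let $|F|\le B$. Suppose that $F$ contains $a$ cycle edges, meets $\tau$ of the cycles, and contains $j$ of the sets $E_f$.
For $t\in[0,1)$, a cycle that loses $i\ge1$ edges gains $i-1$ components, so $x_t(F)=a-\tau$. For $t\in[1,2)$, all spacers
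are connected to the hub, and the two ports of $f$ are cut off exactly when $E_f\subseteq F$. So $x_t(F)=j$. For $t\ge2$,
we have $x_t(F)=0$. Therefore
\[
p_G(F)=a-\tau+j,\qquad\text{where}\qquad a\le4r,\quad j\le r,\quad j\le\binom\tau2 .
\]
If $R$ has a $k$-clique, removing $E_f$ for its $r$ edges gives profit $5r-k$. Conversely, suppose that
$p_G(F)\ge5r-k$. Then $0\le r-j\le k-\tau$. If $\tau<k$, then
\[
r-j\ \ge\ \binom k2-\binom\tau2\ =\ (k-\tau)\cdot\frac{k+\tau-1}{2}\ >\ k-\tau,
\]
a contradiction. Hence $\tau=k$ and $j=r$, which means that $R$ has $\binom k2$ edges on $k$ nodes.
\end{proof}

In this construction, $B$ and $\Delta$ are $\Theta(k^2)$, and costs and profits are integers. A $(1+\eps)$-approximation
with $\eps<1/(B+\Delta)$ therefore decides the instance. Together with the standard lower bounds for
clique~\cite{CFK15}, this gives the following, where $f$ is any computable function.

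\begin{corollary}
Consider general graphs with unit costs and weights in $\{0,1,2\}$. Unless $FPT=W[1]$, there is no
$(1+\eps)$-approximation in time $f(B,\eps)N^{O(1)}$ for the profit problem, or in time $f(\Delta,\eps)N^{O(1)}$ for the
budget problem. Under the Exponential Time Hypothesis, the profit problem has no exact algorithm running in time
$f(B)N^{o(\sqrt B)}$.
\end{corollary}

\appendix
\section{Proofs of the Preliminary Lemmas}\label{app}

\begin{proofof}{Lemma~\ref{lm:basic}}
Let $\kappa$ denote the number of components. If $G\sm F$ is connected, then Kruskal's algorithm selects exactly
$\kappa(G_t\sm F)-1$ edges of weight greater than $t$. Hence $\MST(G\sm F)=\int_0^\infty(\kappa(G_t\sm F)-1)\,dt$. If
$G\sm F$ is disconnected, both sides are infinite. Subtracting the same identity for $F=\emptyset$ proves the first
assertion. The second follows by integrating
\[
\kappa(G_t\sm(A\cup F))-\kappa(G_t)=\bigl(\kappa(G_t\sm A)-\kappa(G_t)\bigr)+\bigl(\kappa(G_t\sm(A\cup F))-\kappa(G_t\sm A)\bigr).
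\]
Finally, $\kappa(G_t\sm F)$ equals $n$ minus the rank of the edge set of $G_t\sm F$ in the graphic matroid. The rank is
non-decreasing and sub-modular, so $x_t$ is non-decreasing and super-modular. Integration preserves both properties.
\end{proofof}

\begin{proofof}{Lemma~\ref{lm:gain}}
Let $t\in[s,s']$. The set $K$ lies in one component of $G_t\sm F$. Since $G_t\sm F'$ is a subgraph of $G_{s'}\sm F'$, this
component contains more than $j$ components of $G_t\sm F'$. Every other component of $G_t\sm F$ contains at least one.
\end{proofof}

\begin{proofof}{Lemma~\ref{lm:alive}}
The graph $G_t\sm F(t)$ is obtained from $G_t\sm F$ by adding edges that lie inside its components, so the two graphs have
the same components. Two nodes that are separated in $G_t\sm F$ are also separated in its subgraph $G_s\sm F$, for every
$s\le t$.
\end{proofof}

\end{document}
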